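# The Kuramoto continuum limit on sparse random graphs by rounding the phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev proved that the Kuramoto model on a sparse $W$-random graph converges almost surely, in $C([0,T];L^2)$, to a nonlocal diffusion equation. We give a proof of about one page. Rounding each phase to a multiple of $2\pi/n$ leaves only $n^n$ configurations, so one union bound shows that the random vector field is uniformly close to its mean. One application of Gronwall's inequality then gives the theorem. The proof needs only one of the two original degree hypotheses and is uniform in the initial data. A short supplement extends the theorem from edge densities $\alpha_n=n^{-\gamma}$, $\gamma<1/2$, to the optimal range $n\alpha_n\to\infty$.

## 1. The theorem

Let $I=[0,1]$ and $I_i=((i-1)/n,\,i/n]$. We write $\|\cdot\|$ for the $L^2$ norm on $I$ or on $I^2$. A vector $z\in\mathbb R^n$ is identified with the step function equal to $z_i$ on $I_i$, so
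$$\|z\|^2=\frac1n\sum_{i=1}^n z_i^2 .$$
Let $P_n$ denote averaging over the cells $I_i$, or over the cells $I_i\times I_j$. It is a contraction of $L^2$. Also $P_nh\to h$ in $L^2$: this is clear for continuous $h$, and follows for all $h\in L^2$ by density.

The data are as follows.

* $D:\mathbb R\to[-1,1]$ is $2\pi$-periodic and $L_D$-Lipschitz.
* $f(u,t)$ is $L_f$-Lipschitz in $u\in\mathbb R$ and continuous in $t$.
* $g\in L^2(I)$.
* $W\in L^2(I^2)$ is nonnegative, and for some $M<\infty$,
$$w(x):=\int_I W(x,y)\,dy\le M\quad\text{for a.e. }x. \tag{H}$$

For $0<\alpha_n\le1$, put $\bar W_n=P_n\min(W,\alpha_n^{-1})$, and let $\bar W_{n,ij}$ be its value on $I_i\times I_j$. The directed random graph $G_d(n,W,\alpha_n)$ has independent adjacency entries $a_{ij}\in\{0,1\}$ with $\mathbb E a_{ij}=\alpha_n\bar W_{n,ij}$. The graphs for different $n$ may be coupled in any way.

The Kuramoto model, with phases lifted to $\mathbb R$, is
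$$\dot u_{n,i}=f(u_{n,i},t)+\frac1{n\alpha_n}\sum_{j=1}^n a_{ij}D(u_{n,j}-u_{n,i}),\qquad 1\le i\le n. \tag{1}$$
Its right side is globally Lipschitz in $u_n$, so solutions are unique and global. The continuum equation is
$$\partial_tu(t,x)=f(u(t,x),t)+\int_I W(x,y)D\big(u(t,y)-u(t,x)\big)\,dy,\qquad u(0)=g. \tag{2}$$
As in [M], a *weak solution* on $[0,T]$ is a function $u\in H^1(0,T;L^2(I))$ with $u(0)=g$ that satisfies the equation in $L^2(I)$ for a.e. $t$.

**Theorem 1.** *Problem (2) has a unique weak solution on every interval $[0,T]$, and it belongs to $C^1([0,T];L^2(I))$. Set*
$$L=L_f+L_D(M+\|W\|),\qquad \varepsilon_n=\frac{\sqrt{n\log(6n)}+2\pi L_D}{n\alpha_n}.$$

**(a)** *With probability at least $1-2^{-n}$, every solution $u_n$ of (1) satisfies, for all $t\ge0$,*
$$\|u_n(t)-u(t)\|\le e^{Lt}\Big(\|u_n(0)-g\|+t\|\bar W_n-W\|+t\varepsilon_n\Big). \tag{3}$$

**(b)** *If $\alpha_n=n^{-\gamma}$ with $0<\gamma<1/2$, and $u_n(0)=P_ng$, then almost surely*
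$$\lim_{n\to\infty}\ \sup_{0\le t\le T}\|u_n(t)-u(t)\|=0\quad\text{for every }T>0. \tag{4}$$

Part (b) contains Medvedev's main theorem [M, Theorem 3.1]. That theorem assumes two degree conditions, (W-1) and (W-2), which bound $\int P_nW(x,y)\,dx$ and $\int P_nW(x,y)\,dy$ respectively, uniformly in $n$ and in the remaining variable. The second integral equals $P_nw(x)$, and $P_nw\to w$ in $L^2$. Hence (W-2) implies (H). We do not need (W-1).

## 2. Previous proofs and what is new

The proof in [M] first compares (1) with a deterministic averaged system. It then passes from that system to (2) through a Galerkin scheme, a priori estimates, compactness and uniqueness of weak solutions. Kaliuzhnyi-Verbovetskyi and Medvedev [KM] replaced this second half by a fixed-point argument and a direct energy estimate. The result is the shortest proof I know of in the literature. After constructing $u$, it has four steps:

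1. Prove concentration of all in-degrees and out-degrees, to bound the Lipschitz constant of the random vector field.
2. Prove concentration of the time-integrated squared fluctuation along the averaged trajectory. This is a quadratic form in the edge variables, whose terms are not independent.
3. Compare the random and averaged systems by an energy estimate and Gronwall's inequality.
4. Compare the averaged system with (2) by a second such estimate.

The paper [KM] also reaches all $\gamma<1$, with a better rate, when the row and column integrals of $W^4$ are bounded. Nagpal, Nair, Strogatz and Parise [NNSP] obtain $L^\infty$ convergence in probability for more regular data.

A second line of work controls the dynamics through the linear adjacency operator. Oliveira and Reis [OR] use the $\ell^\infty\to\ell^1$ bound of Guédon and Vershynin [GV] to reach the optimal condition $n\alpha_n\to\infty$. Their result concerns empirical measures, with $W$ bounded and Lipschitz. Dupuis and Medvedev [DM] prove continuity of solutions in the cut norm, for bounded kernels and interactions in $H^s_{\rm loc}$, $s>1$. Sclosa and Tanzi [ST] deduce action convergence of the dynamics from action convergence of the graph operators. A proof along these lines needs both a convergence theorem for the random matrix and an argument transferring it to the nonlinear interaction.

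**What is new.** We apply a union bound directly to the nonlinear vector field, over all rounded phase configurations. The resulting estimate holds at every state, so it can be evaluated at the random solution itself. Then only the deterministic limiting field needs a Lipschitz bound.

This removes the averaged system, the degree estimates and the time-integrated quadratic form. No compactness argument, Fourier expansion or matrix-norm estimate takes their place. The proof also gives more than [M, Theorem 3.1]: it drops (W-1), and (3) allows initial data that depend on the graph. Section 4, which is not needed for Theorem 1, proves (4) in the whole sparse range $n\alpha_n\to\infty$ with no further assumption on $W$.

**Credit for the method.** The deterministic part is the usual Picard–Gronwall argument, as in [KM]. Discretizing and taking a union bound is the classical net method; see [V, §4.4]. Estimates uniform over configurations on a random graph go back at least to Bovier and Gayrard's work on the dilute Curie–Weiss model [BG], and they also underlie [GV] and [OR].

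## 3. Proof of Theorem 1

Besides Markov's inequality and the Borel–Cantelli lemma, we use three textbook facts.

* **Hoeffding [Ho].** If $Z$ is a sum of $n$ independent centered variables, each with values in an interval of length at most $1$, then $\mathbb P(|Z|\ge s)\le2e^{-2s^2/n}$ for $s\ge 0$.
* **Picard.** Let $X$ be a Banach space and $g\in X$. If $F:[0,T]\times X\to X$ is continuous in $t$ and uniformly Lipschitz in its second argument, then $u(t)=g+\int_0^tF(s,u(s))\,ds$ has exactly one continuous solution, and it is $C^1$.
* **Gronwall.** If $\phi$ is continuous, $c$ is nondecreasing, $L\ge0$, and $\phi(t)\le c(t)+L\int_0^t\phi$ for all $t\ge0$, then $\phi(t)\le c(t)e^{Lt}$.

Put $\xi_{ij}=a_{ij}-\mathbb Ea_{ij}$. For $\theta\in\mathbb R^n$, define $S(\theta)\in\mathbb R^n$ by
$$S_i(\theta)=\sum_{j=1}^n\xi_{ij}D(\theta_j-\theta_i).$$

**Lemma.** *With probability at least $1-2^{-n}$,*
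$$\sup_{\theta\in\mathbb R^n}\|S(\theta)\|\le\sqrt{n\log(6n)}+2\pi L_D .$$

*Proof.* Fix $\theta$ and let $Y_i=\exp(S_i(\theta)^2/n)$. Hoeffding's inequality gives $\mathbb P(Y_i\ge r)\le2r^{-2}$ for $r\ge1$, so
$$\mathbb EY_i\le1+\int_1^\infty2r^{-2}\,dr=3 .$$
The $Y_i$ depend on different rows of $\xi$, so they are independent. Thus $\mathbb E\,e^{\|S(\theta)\|^2}=\prod_i\mathbb EY_i\le3^n$, and Markov's inequality gives
$$\mathbb P\big(\|S(\theta)\|^2>n\log(6n)\big)\le(2n)^{-n}.$$
Hence, with probability at least $1-2^{-n}$, we have $\|S\|\le\sqrt{n\log(6n)}$ at all $n^n$ points of the grid $\frac{2\pi}n\{0,\dots,n-1\}^n$.

Given any $\theta$, reduce its coordinates modulo $2\pi$ and round them down to this grid. Modulo $2\pi$, each difference $\theta_j-\theta_i$ moves by at most $2\pi/n$. Since $|\xi_{ij}|\le1$, each $S_i$ changes by at most $2\pi L_D$, and therefore so does $\|S\|$. ∎

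**The limit equation.** For $U\in L^2(I^2)$ and $v\in L^2(I)$, define
$$K_U(v)(x)=\int_IU(x,y)D\big(v(y)-v(x)\big)\,dy .$$
This is linear in $U$. By Cauchy–Schwarz and $|D|\le1$,
$$\|K_U(v)\|\le\|U\|. \tag{5}$$
For $h\in L^2(I)$, condition (H) and Cauchy–Schwarz give
$$|K_W(v+h)-K_W(v)|(x)\le L_D\int_IW(x,y)\big(|h(x)|+|h(y)|\big)\,dy\le L_D\big(M|h(x)|+\|W(x,\cdot)\|\,\|h\|\big).$$
Taking $L^2$ norms shows that
$$F(t,v):=f(v,t)+K_W(v)$$
is $L$-Lipschitz in $v\in L^2(I)$. Since $|f(v,t)|\le|f(0,t)|+L_f|v|$, it takes values in $L^2(I)$ and is continuous in $t$ by dominated convergence.

Picard's theorem now gives a $C^1$ solution $u$ of (2). Every weak solution is absolutely continuous and satisfies the same integral equation, so it equals $u$.

**Proof of (a).** Substituting $a_{ij}=\alpha_n\bar W_{n,ij}+\xi_{ij}$ in (1) gives
$$\dot u_n=F(t,u_n)+K_{\bar W_n-W}(u_n)+\frac{S(u_n)}{n\alpha_n}.$$
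By (5), the second term has norm at most $\|\bar W_n-W\|$. The third has norm at most
$$\eta_n:=\frac1{n\alpha_n}\sup_{\theta}\|S(\theta)\| .$$
Subtract $\dot u=F(t,u)$ and integrate. The function $\phi(t)=\|u_n(t)-u(t)\|$ then satisfies
$$\phi(t)\le\phi(0)+t\|\bar W_n-W\|+t\eta_n+L\int_0^t\phi(s)\,ds .$$
By Gronwall's inequality,
$$\phi(t)\le e^{Lt}\big(\phi(0)+t\|\bar W_n-W\|+t\eta_n\big). \tag{6}$$
The Lemma says that $\eta_n\le\varepsilon_n$ with probability at least $1-2^{-n}$. This proves (3).

**Proof of (b).** By Borel–Cantelli, almost surely (3) holds for all large $n$. We have $\|P_ng-g\|\to0$, and $\varepsilon_n=O(n^{\gamma-1/2}\sqrt{\log n})\to0$. Finally,
$$\|\bar W_n-W\|\le\|\min(W,\alpha_n^{-1})-W\|+\|P_nW-W\|\longrightarrow0, \tag{7}$$
where the first term tends to zero by dominated convergence, since $\alpha_n\to0$. This proves (4). ∎

## 4. Supplement: optimal sparsity

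The restriction $\gamma<1/2$ arose because Hoeffding's inequality ignores the small variance of the edges. Using the variance, the same rounding argument covers the whole sparse range.

**Theorem 2.** *Under the assumptions of Section 1, suppose $\alpha_n\to0$, $n\alpha_n\to\infty$ and $u_n(0)=P_ng$. Then (4) holds almost surely.*

*Proof.* By (6) and (7), it suffices to show that $\eta_n\to0$ almost surely. Let $d=n\alpha_n$, and take $n$ large enough that $d\ge1$. Write $\|z\|_p^p=\frac1n\sum_i|z_i|^p$ and $p_{ij}=\mathbb Ea_{ij}$. By (H), $\sum_jp_{ij}\le Md$ for every $i$. Set
$$X_i(\theta)=\frac{S_i(\theta)}d,\qquad R_i=\frac1d\sum_j|\xi_{ij}| .$$
Then $|X_i(\theta)|\le R_i$ and $\eta_n=\sup_\theta\|X(\theta)\|$.

We have $\mathbb E\xi_{ij}^2\le p_{ij}$ and $\mathbb E|\xi_{ij}|\le2p_{ij}$. The inequalities $e^z\le1+z+z^2$ on $[-1,1]$ and $e^z\le1+2z$ on $[0,1]$ therefore give
$$\mathbb Ee^{\pm\sqrt d\,X_i(\theta)}\le\prod_j\Big(1+\frac{p_{ij}}d\Big)\le e^M,\qquad
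\mathbb Ee^{R_i}\le\prod_j\Big(1+\frac{4p_{ij}}d\Big)\le e^{4M}. \tag{8}$$

*A bound in $L^3$.* By (8), $\mathbb ER_i^3\le6e^{4M}$, and the independent centered variables $Z_i=R_i^3-\mathbb ER_i^3$ have fourth moments bounded by a constant $C=C(M)$. Expanding the fourth power gives
$$\mathbb E\Big(\frac1n\sum_iZ_i\Big)^4\le\frac{3C}{n^2}.$$
By Markov and Borel–Cantelli, almost surely $\|R\|_3^3\le B:=1+6e^{4M}$ for all large $n$.

*Smallness in $L^1$.* Let $m=\lceil d\rceil$. For fixed $\theta$, (8) and independence of the rows give $\mathbb E\exp(n\sqrt d\,\|X(\theta)\|_1)\le(2e^M)^n$. Hence
$$\mathbb P\Big(\|X(\theta)\|_1>\frac{M+\log(4m)}{\sqrt d}\Big)\le(2m)^{-n}.$$
A union bound over the grid $\frac{2\pi}m\{0,\dots,m-1\}^n$ has total failure probability at most $2^{-n}$. Rounding down to this grid changes $X_i$ by at most $2\pi L_DR_i/m$. So almost surely, for all large $n$,
$$\sup_\theta\|X(\theta)\|_1\le\frac{M+\log(4m)}{\sqrt d}+\frac{2\pi L_DB^{1/3}}m,$$
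and the right side tends to zero.

By Cauchy–Schwarz, $\|X(\theta)\|^4\le\|X(\theta)\|_1\,\|R\|_3^3$. The two bounds therefore give $\eta_n\to0$ almost surely. ∎

**Sharpness.** The condition $n\alpha_n\to\infty$ cannot be dropped. Take $W=1$, $f=0$, $g=0$ and $D=\cos$, so that $u(t,x)=t$. A vertex with no incoming edge stays at $0$. If $Q_n\in[0,1]$ is the proportion of such vertices, then
$$\|u_n(1)-u(1)\|^2\ge Q_n,\qquad \mathbb EQ_n=(1-\alpha_n)^n .$$
Along any subsequence on which $n\alpha_n$ is bounded, $\liminf\mathbb EQ_n>0$. So (4) fails, even in probability.

## 5. The variants in [M]

**Undirected graphs.** Suppose $W$ and $(a_{ij})$ are symmetric, with independent entries for $i\le j$. Split $\xi$ into its parts supported on $\{i\le j\}$ and on $\{i>j\}$. Each part has independent centered Bernoulli entries, some identically zero, and $S$ is linear in $\xi$. Applying the Lemma to each part gives (3) with $2\varepsilon_n$ in place of $\varepsilon_n$, with probability at least $1-2^{1-n}$. The proof of Theorem 2 also applies to each part.

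**Dense graphs.** If $0\le W\le1$ and $\alpha_n=1$, the first term on the right of (7) vanishes. The proof of (4) is otherwise unchanged.

**Averaging on logarithmic time intervals.** Let $v_n$ solve (2) with kernel $\bar W_n$ and $v_n(0)=u_n(0)$. This kernel satisfies (H), and $\|\bar W_n\|\le\|W\|$. The proof of (a), with $\bar W_n$ in place of $W$, gives
$$\|u_n(t)-v_n(t)\|\le te^{Lt}\varepsilon_n\quad\text{for all }t\ge0$$
with probability at least $1-2^{-n}$. For $\alpha_n=n^{-\gamma}$, the difference therefore tends to zero almost surely, uniformly for $0\le t\le c\log n$, whenever $cL<1/2-\gamma$.
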